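# One integral over bandwidths: a short proof of Wasserstein contraction in Bayesian deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rousseau and Scricciolo (arXiv:2111.06846) derive a posterior contraction theorem in the 1-Wasserstein distance from an inversion inequality. We prove the inequality they use by differentiating in the bandwidth and applying one Cauchy–Schwarz estimate. This also removes its logarithm unless the noise has order exactly 1. Their contraction theorem is false as printed, because its hypotheses do not control tails. Under exactly those hypotheses, we prove the claimed rate on an expanding interval and identify the necessary and sufficient condition for the full conclusion. If the true signal and the noise have more than two moments, bounded second moments on the sieve suffice. The proofs are self-contained.

## 1. Statements

### 1.1 The theorem in question

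Let $f$ be a known noise density on $\mathbb R$. For a probability measure $\mu$ with distribution function $F_\mu$, let $P_\mu$ be the law with density $p_\mu=f*\mu$ and distribution function $G_\mu=F_\mu*f$. The subscript $0$ refers to the true measure $\mu_0$. We observe $Y=(Y_1,\dots,Y_n)$, i.i.d. from $P_0$, and put a prior $\Pi_n$ on $\mu$.

Recall that $W_1(\mu,\mu_0)=\|F_\mu-F_0\|_1$. We write $\hat g(t)=\int e^{itx}g(x)\,dx$ and $Pg=\int g\,dP$. Kernels are rescaled by $g_u(x)=u^{-1}g(x/u)$. The notation $Z_n(\mu)=O_\Pi(a_n)$ means that, for some constant $M$,
$$\mathbb E_0\,\Pi_n\big(Z_n(\mu)>Ma_n\mid Y\big)\to0 .$$

The hypotheses of [1, Theorem 3.1] are the following.

**(N) Noise.** The density $f$ has a finite first moment and $\hat f$ has no zeros, so $r=1/\hat f$ is $C^1$. For some $\beta>0$,
$$|r(t)|\le C(1+|t|)^{\beta},\qquad |r'(t)|\le C(1+|t|)^{\beta-1}.$$

**(P) Prior.** The measure $\mu_0$ has a finite first moment. There are numbers $\eta_n\to0$ with $n\eta_n^2\to\infty$, and sets $\mathcal P_n$ (the sieve) of measures with finite first moments, such that
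$$\log N_n\le c_1n\eta_n^2,\qquad \Pi_n(\mathcal P_n^c)\le c_3e^{-(c_2+4)n\eta_n^2},\qquad \Pi_n(B_n)\ge c_4e^{-c_2n\eta_n^2}.$$
Here $N_n$ is the $\eta_n$-packing number of $\{p_\mu:\mu\in\mathcal P_n\}$ in the Hellinger or $L^1$ distance, and
$$B_n=\{\mu:\ P_0\log(p_0/p_\mu)\le\eta_n^2,\ \ P_0\log^2(p_0/p_\mu)\le\eta_n^2\}.$$

**(S) Smoothness of order $\alpha\ge0$.** For $\alpha=0$ nothing is assumed. For $\alpha>0$, the measure $\mu_0$ has a density $f_0$ satisfying one of two conditions:

- **(i)** $|f_0^{(\ell)}(x+y)-f_0^{(\ell)}(x)|\le\Lambda(x)|y|^{\alpha-\ell}$ for all $x,y$, where $\Lambda\in L^1$ and $\ell$ is the largest integer strictly below $\alpha$.
- **(ii)** The function $(-it)^\alpha\hat f_0(t)$ is integrable, and so is its inverse Fourier transform $D^\alpha f_0$.

For $\alpha>0$ it is also assumed that, for all $\mu\in\mathcal P_n$ and $h\le\bar h$,
$$\|F_\mu-F_\mu*J_h\|_1\le C_1h^{\alpha+1}.\tag{B}$$
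Here $J$ is a fixed integrable kernel with $\hat J$ supported in $[-2,2]$. We do not need the further conditions that [1] puts on $J$.

The theorem asserts that (N), (P) and (S) imply
$$W_1(\mu,\mu_0)=O_\Pi(\epsilon_n^*),\qquad \epsilon_n^*=(\eta_n\log n)^\theta,\qquad \theta=\frac{\alpha+1}{\alpha+\max(\beta,1)}.\tag{$*$}$$

**This implication is false.** In Section 4 we give a fixed prior that satisfies all the hypotheses and under which $W_1(\mu,\mu_0)=1$ almost surely. So no proof of the literal statement exists. We prove it with a tail condition that is also necessary.

### 1.2 Previous work

Inversion inequalities for mixing measures were proved by Nguyen [3], Gao and van der Vaart [4], and Scricciolo [5]. Building on Dedecker, Fischer and Michel [6], Rousseau and Scricciolo [1, Theorem 3.2] obtained the sharper bound
$$W_1(\mu,\mu_0)\lesssim h^{\alpha+1}+W_1(P_\mu,P_0)+h^{-(\beta-1)_+}|\log h|\,\|p_\mu-p_0\|_1.\tag{RS}$$
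Their proof splits the deconvolution kernel into two frequency ranges. It then estimates the primitive of the high-frequency part on three spatial regions, with cases according to $\beta$.

The journal version [2] treats several dimensions and also uses frequency splitting. The most recent proof I know, by Xiong, Ju and Rao [7] for Laplace noise and bounded signals, follows that method and keeps the logarithm.

For direct observations, Chae, De Blasi and Walker [8, Theorem 3.2] prove $W_1$ contraction at rate $\eta_n$ up to a logarithm. They assume bounded moments of order greater than 2 and $\eta_n\ge\sqrt{(\log n)/n}$. They also show that some tail assumption is needed.

The counterexamples below concern the 2021 text [1]. As I recall it, [2] adds moment assumptions of order greater than 4 to the posterior theorem. I have not checked its exact wording and make no claim against it.

### 1.3 Results

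Put $I(h)=\int_h^1u^{-\beta}\,du$.

**Theorem 1 (inversion).** Assume (N). Let $\mu,\mu_0$ have finite first moments, let $0<h\le1$ and $R>0$, and put $\delta=\|p_\mu-p_0\|_1$. If $\alpha>0$, assume that $\mu_0$ satisfies (i) or (ii) and that $\mu$ satisfies (B) at this $h$. Then
$$W_1(\mu,\mu_0)\le C\big(h^{\alpha+1}+\delta I(h)+W_1(P_\mu,P_0)\big),\tag{1}$$
$$\int_{-R}^R|F_\mu-F_0|\le C\big(h^{\alpha+1}+\delta I(h)+R\delta\big),\tag{2}$$
$$W_1(\mu,\mu_0)\le C\big(h^{\alpha+1}+h^{-\beta}W_1(P_\mu,P_0)\big).\tag{3}$$
The constant depends only on $f$ and, if $\alpha>0$, on $\alpha,\mu_0,J,C_1$.

We have $I(h)\le h^{-(\beta-1)_+}|\log h|$, and $\delta$ is at most twice the Hellinger distance. So (1) contains (RS) in full, for both metrics. For $\beta\ne1$ it is stronger, since then $I(h)\le Ch^{-(\beta-1)_+}$.

Theorem 3.2 of [1] also claims (3) with exponent $(\beta-\frac12)_+$ in place of $\beta$, up to logarithms. That claim is not used in their contraction theorem. Section 4 shows that it is false.

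Define
$$\rho_n=\eta_n^\theta\quad(\beta\neq1),\qquad \rho_n=\eta_n\log(1/\eta_n)\quad(\beta=1).$$
For large $n$ we have $\log(1/\eta_n)\le\log n$, and hence $\eta_n\le\rho_n\le\epsilon_n^*$.

**Theorem 2 (contraction).** Assume (N), (P) and (S). Let $\epsilon_n\ge\rho_n$ be any sequence, for example $\epsilon_n^*$.

**(a)** With $R_n=\epsilon_n/\eta_n$,
$$\int_{-R_n}^{R_n}|F_\mu-F_0|=O_\Pi(\epsilon_n).$$
Hence $W_1(\mu,\mu_0)=O_\Pi(\epsilon_n)$ if and only if $\int_{|x|>R_n}|F_\mu-F_0|=O_\Pi(\epsilon_n)$.

**(b)** Suppose also that $\mu_0$ and $f$ have a finite moment of order greater than 2. Then $W_1(\mu,\mu_0)=O_\Pi(\epsilon_n)$ if and only if
$$\int\big(|x|-\epsilon_n/\eta_n^2\big)_+\,\mu(dx)=O_\Pi(\epsilon_n).$$

**Corollary 3.** Assume (N), (P) and (S).

**(a)** If $\int e^{c|x|}d\mu\le C$ for $\mu=\mu_0$ and all $\mu\in\mathcal P_n$, with $c,C>0$ fixed, then $(*)$ holds. No further assumption on the noise is needed.

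**(b)** In the setting of Theorem 2(b), suppose that $\int|x|^q\,d\mu=O_\Pi(m_n)$, where $q>1$ and $m_n\ge1$. Then
$$W_1(\mu,\mu_0)=O_\Pi\big(\rho_n+m_n^{1/q}\eta_n^{2-2/q}\big).$$
In particular, the rate is $\rho_n$, and $(*)$ holds, if on $\mathcal P_n$ the second moments are uniformly bounded or the fourth moments are uniformly $O(\eta_n^{-2})$.

### 1.4 What is new, and what is borrowed

The simplification is identity (4) below, which expresses both the bias and the high-frequency term as integrals of the same function. One kernel and one Fourier estimate then serve for every $\alpha$ and $\beta$. There is no spatial decomposition of the kernel, and cases in $\beta$ arise only when evaluating $\int_h^1u^{-\beta}du$. Also new relative to [1] are the removal of the logarithm, the tail criteria, and the counterexamples.

The tools are classical. Identity (4) is a form of Calderón's reproducing formula. Estimate (6) is the Carlson–Beurling inequality, which [1] uses for its low-frequency term. The view of $1/\hat f$ as a Fourier multiplier on Besov spaces appears in [10, 11]. Lemmas 6 and 7 are the standard theory of Ghosal, Ghosh and van der Vaart [9], with tests in the style of Yatracos. The paper [1] cites that theory, and we reprove it only for completeness.

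## 2. Proof of Theorem 1

Fix a real, even Schwartz function $K$ with $\hat K=1$ on $[-2,2]$ and $\hat K=0$ outside $[-3,3]$. Put
$$L(x)=xK(x).$$
Then $\hat L=-i\hat K'$ is supported in $\{2\le|t|\le3\}$. In particular, $\int x^jL(x)\,dx=0$ for every integer $j\ge0$.

We have $\partial_u\int_{-\infty}^{z/u}K=-L_u(z)$. Integrate this over $u\in[a,b]$, put $z=x-y$, and integrate against $\mu(dy)$. The result is
$$\boxed{\,F_\mu*K_a-F_\mu*K_b=\int_a^b\mu*L_u\,du\,}\qquad(0<a\le b).\tag{4}$$

As $a\to0$, $F_\mu*K_a\to F_\mu$ at every continuity point of $F_\mu$. Fatou's lemma therefore bounds the bias:
$$b_h(\mu):=\|F_\mu-F_\mu*K_h\|_1\le\int_0^h\|\mu*L_u\|_1\,du.\tag{5}$$

**Lemma 4 (division by the noise).** Let $\psi$ be $L$ or $L'$. For every finite signed measure $\nu$ and $0<u\le1$,
$$\|\nu*\psi_u\|_1\le Cu^{-\beta}\|\nu*f\|_1,\qquad \|\nu*K\|_1\le C\|\nu*f\|_1 .$$

*Proof.* Let $m$ be $C^1$ and supported in $[-3,3]$, and let $w$ be its inverse Fourier transform. By Cauchy–Schwarz and Plancherel,
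$$\|w\|_1^2\le\pi\int(1+x^2)|w(x)|^2dx=\tfrac12\int\big(|m|^2+|m'|^2\big).\tag{6}$$
Take $m(t)=\hat\psi(t)\,r(t/u)$. On its support $2/u\le1+|t|/u\le4/u$, so (N) gives $|m|+|m'|\le Cu^{-\beta}$. Thus $\|w_u\|_1=\|w\|_1\le Cu^{-\beta}$.

Comparing Fourier transforms gives $\psi_u=f*w_u$, and Young's inequality yields the first bound. For the second, take $m=\hat Kr$, so that $K=f*w$. ∎

**Lemma 5 (bias).** Under the assumptions of Theorem 1, $b_h(\mu)+b_h(\mu_0)\le Ch^{\alpha+1}$.

*Proof.* For $\alpha=0$, use (5) and the bound $\|\mu*L_u\|_1\le\|L\|_1$, which holds for every probability measure.

Let $\alpha>0$. For $\mu_0$, it suffices by (5) to show that $\|f_0*L_u\|_1\le Cu^\alpha$.

Under (i), $f_0(x+y)$ differs from its Taylor polynomial of degree $\ell$ at $x$ by at most $\Lambda(x)|y|^\alpha$. The moments of $L$ vanish, so
$$|f_0*L_u(x)|\le\Lambda(x)\,u^\alpha\int|z|^\alpha|L(z)|\,dz .$$

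Under (ii), define the Schwartz function $\phi$ by $\hat\phi(t)=\hat L(t)/(-it)^\alpha$. Then $f_0*L_u=u^\alpha(D^\alpha f_0)*\phi_u$, and Young's inequality applies.

For $\mu$, put $e=F_\mu-F_\mu*J_h$. Since $J_h*K_h=J_h$, we have $F_\mu-F_\mu*K_h=e-e*K_h$. By (B), $b_h(\mu)\le(1+\|K\|_1)C_1h^{\alpha+1}$. ∎

**Proof of Theorem 1.** Put $\Delta=F_\mu-F_0\in L^1$ and $\nu=\mu-\mu_0$. Then $\|\nu*f\|_1=\delta$ and $\|\Delta*f\|_1=W_1(P_\mu,P_0)$. Identity (4) on $[h,1]$ and Lemma 5 give
$$\|\Delta-\Delta*K\|_1\le Ch^{\alpha+1}+\int_h^1\|\nu*L_u\|_1\,du.\tag{7}$$
By Lemma 4, the integral is at most $C\delta I(h)$, and $\|\Delta*K\|_1\le CW_1(P_\mu,P_0)$. This proves (1).

For (2), use instead $|\Delta*K(x)|=\big|\int_{-\infty}^x\nu*K\big|\le C\delta$.

For (3), note that $\nu*L_u=u^{-1}\Delta*(L')_u$. By Lemma 4, the integrand in (7) is then at most $Cu^{-\beta-1}W_1(P_\mu,P_0)$. ∎

## 3. Proof of Theorem 2

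We write $\eta=\eta_n$ and $\epsilon=\epsilon_n$, and take $n$ large. Let $\mathbb P_n$ be the empirical measure and $\mathbb G_n$ its distribution function.

### 3.1 The standard direct rate

**Lemma 6.** Assume the lower bound on $\Pi_n(B_n)$ in (P). Suppose that events $A_n$ and parameter sets $S_n$ satisfy
$$P_0^n(A_n)\to1,\qquad \int_{S_n}P_\mu^n(A_n)\,\Pi_n(d\mu)=O\big(e^{-(c_2+3)n\eta^2}\big).$$
Then $\mathbb E_0\Pi_n(S_n\mid Y)\to0$.

*Proof.* Let $Z(y)$ be the average of $\log(p_0/p_\mu)(y)$ under the prior conditioned on $B_n$. Then $P_0Z\le\eta^2$ and $P_0Z^2\le\eta^2$. By Chebyshev's inequality, $\sum_iZ(Y_i)\le2n\eta^2$ with probability at least $1-1/(n\eta^2)$. On that event, Jensen's inequality gives
$$\int\prod_i\frac{p_\mu}{p_0}(Y_i)\,\Pi_n(d\mu)\ge c_4e^{-(c_2+2)n\eta^2}.$$
By Bayes' formula and Fubini's theorem,
$$\mathbb E_0\Pi_n(S_n\mid Y)\le P_0^n(A_n^c)+\frac1{n\eta^2}+\frac{e^{(c_2+2)n\eta^2}}{c_4}\int_{S_n}P_\mu^n(A_n)\,\Pi_n(d\mu)\to0.\qquad∎$$

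**Lemma 7.** Under (P), $\mathbb E_0\Pi_n(\mathcal P_n^c\mid Y)\to0$ and $\|p_\mu-p_0\|_1=O_\Pi(\eta)$.

*Proof.* For the first claim, apply Lemma 6 with $A_n=\mathbb R^n$.

For the second, a maximal packing gives densities $q_1,\dots,q_{N_n}$ such that every $p_\mu$ with $\mu\in\mathcal P_n$ is within $L^1$ distance $2\eta$ of some $q_j$. Put $U_j=\{q_j>p_0\}$ and
$$A_n=\{\mathbb P_n(U_j)\le P_0(U_j)+\sqrt{c_1}\,\eta\ \text{ for all }j\}.$$
Hoeffding's inequality gives $P_0^n(A_n^c)\le N_ne^{-2c_1n\eta^2}\to0$.

If $\mu\in\mathcal P_n$ and $\|p_\mu-p_0\|_1>M\eta$, then for the corresponding $j$,
$$P_\mu(U_j)-P_0(U_j)\ge\tfrac12\|q_j-p_0\|_1-\tfrac12\|q_j-p_\mu\|_1\ge(M/2-2)\eta .$$
For large $M$, Hoeffding's inequality gives $P_\mu^n(A_n)\le\exp\{-2(M/2-2-\sqrt{c_1})^2n\eta^2\}$, and Lemma 6 applies. ∎

### 3.2 Proof of part (a)

Take $h=\eta^{1/(\alpha+\max(\beta,1))}$, which tends to 0. Evaluating $I(h)$ gives
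$$h^{\alpha+1}+\eta I(h)\le C\rho_n\le C\epsilon.\tag{8}$$
By Lemma 7, we may restrict attention to $\mu\in\mathcal P_n$ with $\delta\le M\eta$. For these $\mu$, inequality (2) with $R=\epsilon/\eta$ gives $\int_{-R}^R|F_\mu-F_0|\le C\epsilon$. The equivalence follows because $W_1(\mu,\mu_0)$ is the sum of this integral and the integral over $|x|>R$. ∎

### 3.3 Proof of part (b)

We need one more test. It requires no moment bound on the alternatives.

**Lemma 8.** Assume the lower bound on $\Pi_n(B_n)$ in (P), and let $P_0$ have a finite moment of order greater than 2. If $\epsilon\ge\eta$ and $T=\epsilon/\eta^2$, then
$$\int_{-2T}^{2T}|G_\mu-G_0|=O_\Pi(\epsilon).$$

*Proof.* Put $V=1+\int y^2dP_0$ and
$$A_n=\Big\{\|\mathbb G_n-G_0\|_1\le\eta,\ \ \int y^2\,d\mathbb P_n\le V\Big\}.$$
The moment assumption makes $\int\sqrt{G_0(1-G_0)}$ finite. Hence
$$\mathbb E_0\|\mathbb G_n-G_0\|_1\le n^{-1/2}\int\sqrt{G_0(1-G_0)}=o(\eta).$$
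Markov's inequality and the law of large numbers give $P_0^n(A_n)\to1$.

Fix $\mu$ with $\int_{-2T}^{2T}|G_\mu-G_0|>M\epsilon$, and define
$$g(y)=\int_0^y\operatorname{sign}(G_0-G_\mu)\,\mathbf 1_{[-2T,2T]} .$$
Then $|g(y)|\le\min(|y|,2T)$. Integration by parts gives
$$P_\mu g-P_0g=\int g'(G_0-G_\mu)>M\epsilon .$$
In the same way, on $A_n$ we have $\mathbb P_ng-P_0g\le\eta\le\epsilon$. On $A_n$ we also have $\mathbb P_ng^2\le V$.

Let $\lambda=1/(4T)$, so that $|\lambda g|\le\frac12$. The positive product $Q=\prod_i(1-\lambda g(Y_i))$ has $P_\mu^n$-expectation at most $e^{-n\lambda P_\mu g}$. Since $1-x\ge e^{-x-x^2}$ for $|x|\le\frac12$,
$$Q\ge\exp\{-n\lambda(P_0g+\epsilon)-n\lambda^2V\}\quad\text{on }A_n.$$
Now $\lambda\epsilon=\eta^2/4$ and $\lambda\le\eta/4$. Markov's inequality therefore gives
$$P_\mu^n(A_n)\le\exp\Big\{-n\eta^2\Big(\frac{M-1}4-\frac V{16}\Big)\Big\}.$$
Take $M$ large and apply Lemma 6. ∎

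To handle the tails, put
$$\tau_R(\mu)=\int(|x|-R)_+\,d\mu=\int_{-\infty}^{-R}F_\mu+\int_R^\infty(1-F_\mu).$$
For any two probability measures $\mu,\mu'$,
$$\int_{|x|>R}|F_\mu-F_{\mu'}|\le\tau_R(\mu)+\tau_R(\mu'),\qquad \tau_{2R}(\mu*\mu')\le\tau_R(\mu)+\tau_R(\mu').\tag{9}$$

Let $T=\epsilon/\eta^2$. Since $(|x|-T)_+\le x^2/T$ and $1/T\le\epsilon$, both $\tau_T(\mu_0)$ and $\tau_T(f)$ are $O(\epsilon)$.

*Necessity* follows from $\tau_T(\mu)\le\tau_T(\mu_0)+W_1(\mu,\mu_0)$.

For *sufficiency*, assume $\tau_T(\mu)=O_\Pi(\epsilon)$. By (9) and Lemma 8,
$$W_1(P_\mu,P_0)\le\int_{-2T}^{2T}|G_\mu-G_0|+\tau_T(\mu)+\tau_T(\mu_0)+2\tau_T(f)=O_\Pi(\epsilon).$$
Inequality (1), Lemma 7 and (8) now give $W_1(\mu,\mu_0)=O_\Pi(\epsilon)$. ∎

### 3.4 Proof of Corollary 3

(a) We may assume $c\le1$. Apply Theorem 2(a) with $\epsilon=\epsilon_n^*/c$. Since $\theta\le1$,
$$\epsilon_n^*\ge(\eta\log(1/\eta))^\theta\ge\eta\log(1/\eta),$$
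so $cR_n\ge\log(1/\eta)$. By (9), the tail integral is $O(e^{-cR_n})=O(\eta)$, uniformly on $\mathcal P_n$.

(b) Take $\epsilon=\rho_n+m_n^{1/q}\eta^{2-2/q}$ and $T=\epsilon/\eta^2$. Then $\tau_T(\mu)\le T^{1-q}\int|x|^qd\mu$ and $T^{1-q}m_n\le\epsilon$, so Theorem 2(b) applies. In both special cases $m_n^{1/q}\eta^{2-2/q}=\eta\le\rho_n$. ∎

**Remarks.**

1. Condition (B) is used at only one bandwidth for each $n$. If it is known only at some $h_n\le1$, the same proof gives Theorem 2 with $\rho_n=h_n^{\alpha+1}+\eta_n(1+I(h_n))$.
2. Lemma 8 does not use the convolution structure. If the second moment of $P$ is $O_\Pi(1)$, then Lemma 8 with $\epsilon=\eta$, together with (9), gives $W_1(P,P_0)=O_\Pi(\eta_n)$. For $W_1$, this removes both the logarithm and the restriction $\eta_n\ge\sqrt{(\log n)/n}$ from [8, Theorem 3.2].

## 4. Why the printed statements must be corrected

### 4.1 The hypotheses of [1, Theorem 3.1] do not imply consistency

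We adapt a two-point example of [8]. Take any $f$ satisfying (N) and any $\mu_0$ with a finite first moment, satisfying (i) or (ii) if $\alpha>0$. For $0<s\le\frac12$ and $a>0$, let
$$\mu_{s,a}=(1-s)\mu_0+s\,\mu_0(\cdot-a),$$
and let $p=f*\mu_{s,a}$. Then
$$W_1(\mu_{s,a},\mu_0)=sa,\qquad \|p-p_0\|_1\le2s,\qquad p\ge(1-s)p_0 .$$
For $z\ge\frac12$ we have $\log^2z\le(z-1)^2/z\le|z-1|$. Therefore
$$P_0\log(p_0/p)\le-\log(1-s)\le2s,\qquad P_0\log^2(p_0/p)\le2s.\tag{10}$$

By translation invariance and the triangle inequality, $\mu_{s,a}$ satisfies every bound (B) that $\mu_0$ satisfies. By Lemma 5, $\mu_0$ satisfies (B) when $J$ is a rescaling of $K$. The rescalings $K_3$ and $K_2$ are kernels of the two types prescribed in [1].

Now let the prior give mass $1/(k(k-1))$ to $\mu_{1/k,k}$ for each $k\ge2$. Let $\mathcal P_n$ be the set of all these atoms, and take $\eta_n=3n^{-1/4}$.

- The prior mass of $\mathcal P_n^c$ is zero.
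- By (10), the atoms with $k>n$ lie in $B_n$. Their total mass is $1/n\ge e^{-n\eta_n^2}$.
- The mixture densities of any two atoms with $k>n$ are within $2/\sqrt n<\eta_n$ in either metric. So $N_n\le n\le e^{n\eta_n^2}$.

Thus (N), (P) and (S) hold, and $\epsilon_n^*\to0$. But every atom is at $W_1$ distance exactly 1 from $\mu_0$. Hence $(*)$ fails, both for $\alpha=0$ and for $\alpha>0$.

The faulty step is in the first lemma of the supplement to [1]. It uses the bound $P^n(W_1(\mathbb P_n,P)>t)\le2e^{-2nt^2}$ for arbitrary continuous laws with a finite mean. This cannot hold on $\mathbb R$, since dilating $P$ sends the left side to 1.

The same family shows that the second term in Corollary 3(b) cannot be improved. Let $\mu_0$ have a finite $q$th moment, and let $\Pi_n$ be the point mass at $\mu_{s,a}$ with $s=\eta_n^2/2$ and $a=(m_n/s)^{1/q}$. Then (P) holds by (10), the $q$th moment is $O(m_n)$, and $W_1(\mu_{s,a},\mu_0)\asymp m_n^{1/q}\eta_n^{2-2/q}$.

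### 4.2 The exponent in (3) cannot be $\beta-\frac12$

Let $f(x)=\frac12e^{-|x|}$, so that $\beta=2$ and $(H-H'')*f=H$ for every $H\in C_c^\infty$. Let $\mu_0$ be standard normal. Fix a nonzero real $\chi\in C_c^\infty$, and for $\omega\ge1$ put
$$H(x)=c\,\omega^{-3}\chi(x)\sin(\omega x),\qquad F_\mu=F_0+H-H''.$$
For small $c>0$, independent of $\omega$, the derivative $f_0+H'-H'''$ is nonnegative. So $\mu$ is a probability measure, and $G_\mu-G_0=H$. As $\omega\to\infty$,
$$W_1(\mu,\mu_0)\asymp\omega^{-1},\qquad \|p_\mu-p_0\|_1\asymp\omega^{-2},\qquad W_1(P_\mu,P_0)\asymp\omega^{-3}.$$

For small $h$, the bound claimed in [1, Theorem 3.2] reads
$$W_1(\mu,\mu_0)\lesssim h+h^{-3/2}|\log h|\,W_1(P_\mu,P_0).$$
At $h=\omega^{-6/5}$ it would give $\omega^{-1}\lesssim\omega^{-6/5}\log\omega$, which is false. By contrast, with $\alpha=0$ and $h=1/\omega$, both sides of (1) and of (3) have order $\omega^{-1}$. Both inequalities are therefore sharp for Laplace noise.
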